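\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}\newcommand\PP{\mathbb P}\newcommand\Af{\mathbb A_f}
\newcommand\cO{\mathcal O}\newcommand\cX{\mathcal X}\newcommand\cG{\mathcal G}
\newcommand\tH{\widetilde H^1}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[theor]{Definition}
\theoremstyle{remark}\newtheorem{rema}[theor]{Remark}

\begin{document}

\title[Non-tempered forms on compact Picard surfaces]{Non-tempered $p$-adic forms on compact Picard surfaces and the four exponentials conjecture}
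\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F33, 11F75, 11J81}
\keywords{Picard modular surfaces, completed cohomology, $p$-adic uniformisation, $p$-adic logarithms}

\begin{abstract}
Let $B$ be a division algebra of degree 3 over a quadratic imaginary field $E$, with an involution of the second kind. Rogawski's non-tempered representations are not automorphic for the unitary group of $B$, and the associated compact Picard surfaces have first Betti number zero. We determine when this vanishing persists in $p$-adically completed cohomology, for $p$ split in $E$ and prime to the discriminant of $B$, and for levels maximal at the ramified primes. It fails if $B$ ramifies above one rational prime, and it holds if $B$ ramifies above three or more. For two primes it is equivalent to a case of the $p$-adic four exponentials conjecture. We also identify the eigensystems that occur: they are $p$-adic analogues of Rogawski's, of transcendental weight.
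\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spaces of $p$-adic automorphic forms often contain Hecke eigensystems that the classical multiplicity formulas forbid. A good test case is given by the non-tempered representations $\pi^n(\chi)$ which Rogawski \cite{Rog90,Rog92} attached to polarised Hecke characters of a quadratic imaginary field $E$. According to the sign of the functional equation of $\chi$, they are automorphic for $U(3)$ or for $U(2,1)$. Bella\"iche--Chenevier \cite{BC} in the first case, and Hernandez \cite{Her} in the second, deformed them to produce classes in Selmer groups. Hernandez observed that his cusp form on $U(2,1)$ also gives a point of the eigenvariety of $U(3)$, so the sign obstruction can disappear $p$-adically.

There is a second obstruction, recalled in \cite[Remark 2.1]{Her}. If the unitary group is defined by a division algebra $B$ of degree 3 over $E$, then $\pi^n(\chi)$ does not transfer to it at the ramified primes. For this reason the corresponding compact surfaces $X_K$ satisfy
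\[ H^1(X_K,\QQ)=0 \]
at every level $K$ (\cite{RZ82}, \cite[Theorem 15.3.1]{Rog90}, and \cite{Clo} in higher dimension). The aim of this article is to find out what becomes of this theorem for Emerton's completed cohomology,
\[ \tH(K^p)=\varprojlim_k\ \varinjlim_{K_p}\ H^1(X_{K^pK_p,\overline E},\ZZ/p^k). \]
The answer turns out to depend on transcendence theory.

Let $T$ be the set of primes of $E$ at which $B$ has invariant $1/3$. It contains one prime above each rational prime where $B$ ramifies. Let $p$ be a prime not below $T$, and fix $E\subset\overline\QQ_p$. For $\lambda\in T$, let $\alpha_\lambda$ generate a positive power of $\lambda$, and form the $2\times|T|$ matrix
\[ \mathcal L_T=\begin{pmatrix}\log_p\alpha_\lambda\\ \log_p\overline\alpha_\lambda\end{pmatrix}_{\lambda\in T}. \]
All levels in this article are maximal at the primes below $T$.

\begin{theor}\label{thmA}
Suppose that $T$ is not empty.
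\begin{enumerate}
\item If $\mathcal L_T$ has rank $2$, then $\tH(K^p)=0$ for every $K^p$.
\item If $\mathcal L_T$ has rank $1$ and $p$ splits in $E$, then $\tH(K^p)\neq0$ for some $K^p$.
\end{enumerate}
\end{theor}

\begin{cor}\label{corB}
\begin{enumerate}
\item If $|T|=1$ and $p$ splits in $E$, then $\tH(K^p)\ne0$ for some $K^p$.
\item If $|T|\ge3$, then $\tH(K^p)=0$ for every $K^p$.
\item If $T=\{\lambda,\mu\}$ and $p$ splits in $E$, then $\tH(K^p)$ vanishes for every $K^p$ if and only if
\[ \log_p\alpha_\lambda\,\log_p\overline\alpha_\mu\neq\log_p\overline\alpha_\lambda\,\log_p\alpha_\mu . \]
\end{enumerate}
\end{cor}

The last inequality is an instance of the $p$-adic four exponentials conjecture. To our knowledge it is open.

Theorem \ref{thmA} comes from a description of the eigensystems in degree one, which can be read as a $p$-adic form of Rogawski's theorem for non-split $B$. Write $\Fr_w$ for a geometric Frobenius, $N$ for the inverse of the cyclotomic character, and $\xi^c$ for the conjugate of a character $\xi$ of $G_E$. We say that $\xi$ \emph{occurs} if, for some $K^p$, it has an eigenvector in $\tH(K^p)\otimes\overline\QQ_p$ that is fixed by the centre of the adelic group.

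\begin{theor}\label{thmC}
The group $G_E$ acts on $\tH(K^p)$ through an abelian quotient. Let $\xi:G_E\to\overline\QQ_p^\times$ be a continuous character.
\begin{enumerate}
\item If $\xi$ occurs, then $\xi\xi^c=N$ and $\xi(\Fr_\lambda)/N(\Fr_\lambda)$ is a root of unity for every $\lambda\in T$. At almost all split primes, the Hecke polynomial of the eigenvector is the characteristic polynomial of Frobenius on $\xi\oplus\xi N\oplus\xi^{-2}N^2$.
\item Suppose that $p$ splits in $E$ and that $\xi\xi^c=N$. If $\xi$ is unramified at every $\lambda\in T$, with $\xi(\Fr_\lambda)=N(\Fr_\lambda)$, then $\xi$ occurs.
\end{enumerate}
\end{theor}

The representation in (1) is a twist of $1\oplus\chi\oplus\chi^\perp$, where $\chi=\xi^3N^{-2}$ and $\chi^\perp=(\chi^c)^{-1}$, so the eigensystem is that of $\pi^n(\chi)$. The characters with $\xi\xi^c=N$ form a one-dimensional family, and each ramified prime imposes one equation on it. One equation can always be solved, but only at a transcendental weight (Remark \ref{remtrans}).

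The main geometric input is a relation between Hecke translates of an arbitrary class in $H^1(X_K,\ZZ/p^k)$ (Proposition \ref{propkey}). It refines the Eichler--Shimura relation, and it holds because the non-ordinary curve modulo a split prime is ample. Combined with a form of Ihara's lemma, it shows that the Galois action is abelian and polarised. Drinfeld's uniformisation then gives the equation at $\lambda\in T$. For the converse we start from a Hida family of Rogawski's forms for the split algebra. We add one ramified prime by means of the uniformisation, and a second by means of supersingular points.

Several ingredients have earlier sources. For classical cohomology and split $B$, the abelian nature of $H^1$ is due to Murty--Ramakrishnan \cite{MR}. Vanishing theorems for torsion classes outside the middle degree were proved by Emerton--Gee \cite{EG}, Caraiani--Scholze \cite{CS} and Boyer \cite{Boy}, the last using the affineness of Newton strata. Their hypotheses exclude the eigensystems studied here. Our use of supersingular points is modelled on Ihara's work on modular curves \cite{Ih}. Invariant measures on the boundary of a building appear in \cite{SS} and \cite{Rob}. Bella\"iche \cite{Bel} studied $p$-adic rigidity of cohomological forms on $U(2,1)$, and the link between $\tH$ and congruence kernels is explained in \cite{CE}. Determinants of $p$-adic logarithms are known to govern the local geometry of eigenvarieties at some Artin points \cite{CM,BD}. Here they decide whether a whole cohomology group vanishes.

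The results have the following limits. We obtain no new case of the Bloch--Kato conjecture, and we do not settle the inequality of Corollary \ref{corB}(3). The existence statements are proved only for split $p$, because they use an ordinary family. Finally, for non-split $B$, our proof of Ihara's lemma uses the Margulis--Platonov conjecture, whose proof in the required case is in the recent preprint \cite{OAI}.

\section{Shimura datum}

\subsection{Global datum}

Fix a prime $p$ and an isomorphism $\CC\simeq\overline\QQ_p$. Let $L/\QQ_p$ be a finite extension, enlarged when needed, with ring of integers $\cO$.

From now on $T$ is a finite, possibly empty, set of primes of $E$ that are split over $\QQ$, prime to $p$, and of distinct residue characteristics. Let $B_T$ be the central simple $E$-algebra of degree 3 with invariant $1/3$ at $T$, $-1/3$ at the conjugate primes, and $0$ elsewhere. The sign convention is that of \cite{RZ96}. It has no effect on the rank of $\mathcal L_T$.

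Choose a positive involution on $B_T$ and a PEL datum of signature $(2,1)$ on the module $B_T$, as in \cite{Kot}. Let $G=G_T$ be the similitude group, $U$ the unitary group, $G^1$ the derived group, and $Z=\Res_{E/\QQ}\mathbb G_m$ the centre. As the degree is odd, $G=ZU$ on points over any $\QQ$-algebra, and $G^{ab}=G/G^1$ is isomorphic to $\Res_{E/\QQ}\mathbb G_m$. Let $I_T$ be the inner form of $G_T$ that is compact modulo its centre at infinity and satisfies $I_T(\Af)=G_T(\Af)$. By the Hasse principle for adjoint groups, these inner forms depend only on $T$.

A level is a product $K=\prod K_\ell$ that is maximal at the primes below $T$. We take it small enough at one inert prime other than $p$ to be neat. The surface $X_K$ over $E$ classifies polarised abelian schemes $A$ of dimension 9 with an action of $B_T$ and a level structure. Here $E$ acts through the structure map on a summand of rank 3 of $\operatorname{Lie}A$. The surface is projective if $T\ne\emptyset$, and it is the usual open Picard surface if $T=\emptyset$. Its set of geometric components is
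\[ \pi_0(K)=G^{ab}(\QQ)\backslash G^{ab}(\Af)/K. \]

We call a prime $\ell\ne p$, or a prime $w$ of $E$ above it, \emph{good} if $\ell$ splits in $E$, does not lie below $T$, and $K_\ell$ is hyperspecial.

\subsection{Completed cohomology}

We now define $\tH(K^p)$ with coefficients $\cO/p^k$. It is torsion-free, and $\tH(K^p)[1/p]$ is an admissible Banach representation of $G(\QQ_p)$ with a continuous action of $G_E$ \cite{Em}. This action is unramified outside a finite set. A trace argument shows that shrinking $K^p$ gives injective maps. Put
\[ H_T=\varinjlim_{K^p}\tH(K^p)[1/p],\qquad S_T=\varinjlim_{K^p}C\big(I_T(\QQ)\backslash I_T(\Af)/K^p,L\big), \]
where $C$ denotes continuous functions. Let $S_T^0\subset S_T$ consist of the functions that factor through $G^{ab}(\Af)$. We shall use strong approximation in the following form, valid for any coefficients:
\begin{equation}\label{SA}
\text{a function fixed by $G^1(\QQ_\ell)$, for one good $\ell$, factors through $G^{ab}(\Af)$.}
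\end{equation}

\begin{lemma}\label{lemcentre}
If $\tH(K^p)\neq0$, then $\tH(K^p)^{Z_0}\ne0$ for some open subgroup $Z_0\subset Z(\ZZ_p)$.
\end{lemma}

\begin{proof}
The map $Z\to G^{ab}$ is an isogeny and $\cO_E^\times$ is finite. So a small enough $Z_0$ acts freely on $\varprojlim_{K_p}\pi_0(K^pK_p)$, with finitely many orbits. The groups $Z'K^1$, with $Z'\subset Z_0$ and $K^1\subset G^1(\QQ_p)$ compact open, are cofinal among the $K_p$. At such a level $Z_0/Z'$ permutes the components freely. A choice of representatives for the orbits therefore identifies $\tH(K^p)$ with $C(Z_0,H')$ for some module $H'$. The $Z_0$-invariants are $H'$.
\end{proof}

\subsection{Local groups}

Let $\ell=w\overline w$ be good. Then $U(\QQ_\ell)=\GL(V_w)$ for a 3-dimensional space $V_w$ over $E_w=\QQ_\ell$, and $V_{\overline w}$ is its dual. Let $\Lambda_0\subset V_w$ be a lattice fixed by $K_\ell$. If $c$ is a $K_\ell$-fixed vector in a representation of $G(\QQ_\ell)$, we write
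\[ c_\Lambda=gc\qquad\text{for }\Lambda=g\Lambda_0,\ g\in\GL(V_w). \]
Let $s_w$ be the central idele equal to $\ell^{-1}$ at $w$ and to $1$ elsewhere. Then $c_{\ell^{-1}\Lambda}=s_ws_{\overline w}^{-1}c_\Lambda$.

\begin{defin}
A \emph{pencil} is a pair of lattices $\Lambda\subset\Lambda'$ in $V_w$ with $\Lambda'/\Lambda\simeq\FF_\ell^2$. The vector $c$ is \emph{of type $x$ at $w$} if, for one and hence for every pencil,
\[ \sum_{\Lambda\subsetneq M\subsetneq\Lambda'}c_M=x\,c_\Lambda+\ell x^{-1}c_{\Lambda'}. \]
\end{defin}

Duality exchanges the pencils of $V_w$ and $V_{\overline w}$ and reverses inclusions. So type $x$ at $w$ is the same as type $\ell/x$ at $\overline w$.

\begin{lemma}\label{lemhecke}
Suppose that the coefficients are a field of characteristic zero, and that $c$ is fixed by the centre and of type $x$ at $w$. Let $T_ic$ be the sum of the $c_\Lambda$ with $\Lambda/\Lambda_0\simeq\FF_\ell^i$. Then $c$ is an eigenvector of $T_1$ and $T_2$, and on it
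\[ Y^3-T_1Y^2+\ell T_2Y-\ell^3=(Y-x)(Y-\ell x)(Y-\ell^2x^{-2}). \]
\end{lemma}

\begin{proof}
Put $n=\ell^2+\ell+1$. Sum the relation over the pencils with $\Lambda=\Lambda_0$, and then over those with $\Lambda'=\Lambda_0$. This gives
\[ (\ell+1)T_1c=nxc+\ell x^{-1}T_2c,\qquad(\ell+1)T_2c=xT_1c+n\ell x^{-1}c. \]
The system has determinant $n$. Its solution is $T_1=(\ell+1)x+\ell^2x^{-2}$ and $T_2=x^2+\ell(\ell+1)x^{-1}$.
\end{proof}

\begin{lemma}\label{lemmeasure}
Let $\mathcal M$ be a $\ZZ[G(\QQ_\ell)]$-module, and let $c\in\mathcal M$ be fixed by $K_\ell$ and by the centre, and of type $\ell$ at $w$. Then $c$ determines functorially an equivariant homomorphism
\[ \mu_c:C^\infty(\PP(V_w),\ZZ)/\ZZ\longrightarrow\mathcal M . \]
If $\mu_c=0$, then $c$ is fixed by $\GL(V_w)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the group of $\ZZ_\ell^\times$-invariant, locally constant, compactly supported functions $V_w\to\ZZ$. The indicator functions of lattices satisfy $\sum_M1_M=\ell\,1_\Lambda+1_{\Lambda'}$ for each pencil. We claim that they generate $\mathcal F$ and that these relations give a presentation.

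It suffices to work with subgroups of $Q=\ell^{-n}\Lambda_0/\ell^n\Lambda_0$. A non-cyclic subgroup has a quotient $\FF_\ell^2$, so a relation expresses it in terms of smaller subgroups. The indicator functions of the cyclic subgroups are a basis of the $\ZZ_\ell^\times$-invariant functions on $Q$. This proves the claim.

Hence $1_\Lambda\mapsto c_\Lambda$ extends to an equivariant map $\psi:\mathcal F\to\mathcal M$, which is invariant under homotheties. For a compact open $D\subset\PP(V_w)$, let $D_\Lambda$ be the set of $v\in\Lambda\smallsetminus\ell\Lambda$ whose line lies in $D$. Put $\mu_c(1_D)=\psi(1_{D_\Lambda})$.

Given two lattices, we can cut $D$ into pieces on which the two sets differ by a homothety. So $\mu_c$ does not depend on $\Lambda$, and it is therefore equivariant. Its total mass is $c_\Lambda-c_{\ell\Lambda}=0$. If $\mu_c=0$, then $\psi$ kills every element of $\mathcal F$ vanishing at the origin, and in particular every difference $1_\Lambda-1_{\Lambda_0}$.
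\end{proof}

\section{The Hasse invariant and the non-ordinary curve}\label{secthasse}

In this section we fix a level $K$, a good prime $\ell=w\overline w$, and $R=\cO/p^k$.

\subsection{Integral models}

Let $W$ be the completed strict henselisation of $\cO_{E,w}$, and let $\cX/W$ be the smooth model of $X_K$. If $T\neq\emptyset$ it is projective, and we put $\cX^*=\cX$. If $T=\emptyset$, let $\cX^*$ be its minimal compactification. In this case there is also a smooth compactification with smooth boundary \cite{Lan}. In both cases
\[ H^1(X_{K,\overline E},R)=H^1(\cX,R)=H^1(\cX_{\overline\FF_\ell},R). \]

By Morita equivalence $A[w^\infty]=\cG^3$, where $\cG$ is an $\ell$-divisible group of height 3 and dimension 1. Let $\mathcal Z$ be the reduced non-ordinary locus of the special fibre. The ordinary locus is dense and the cusps are ordinary, because $\ell$ splits. So $\mathcal Z$ is a projective curve. It is the zero locus, in the special fibre of $\cX^*$, of the Hasse invariant, which is a section of an ample line bundle.

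For a finite flat subgroup $M\subset\cG$, let $A_M$ be obtained from $A$ by the polarisation-preserving quasi-isogeny that is $\cG\to\cG/M$ at $w$. If $c\in H^1(\cX,R)$ and $A'$ is a point of $\cX$ over some base, we write $c(A')$ for the pullback of $c$ to that base. On the generic fibre, the classes $c(A_M)$ are the translates $c_\Lambda$.

Let $F$ be the relative Frobenius of $\cG$. The Frobenius twist of $A$ is the quotient of $A_{\Ker F}$ by its $\overline w$-torsion. So in characteristic $\ell$ we have
\begin{equation}\label{eqF}
c(A_{\Ker F})=(\Xi_wc)(A),\qquad\text{where }\ \Xi_w=\Fr_w\,s_{\overline w}^{-1}.
\end{equation}

Let $\cX_P$ classify the subgroups $H\subset\cG[\ell]$ of order $\ell^2$. Let $\cX_I$ classify in addition a subgroup $M\subset H$ of order $\ell$. The level of $\cX_P$ at $\ell$ is the stabiliser of a pencil. Both schemes are regular and finite flat over $\cX$, and $\cX_I\to\cX_P$ is finite flat of degree $\ell+1$. \'Etale locally $\cX_P$ is given by $xy=\ell$ in affine 3-space, where $x$ is the map induced on Lie algebras by $\cG\to\cG/H$. For these facts see \cite[Chapter 3]{RZ96} and \cite[\S3]{TY}.

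In particular, the locus $\mathcal Y$ of the special fibre where $H\supset\Ker F$ is a smooth surface. Let $\widetilde{\mathcal Z}\subset\cX_P$ be the reduced inverse image of $\mathcal Z$. Over $\mathcal Z$ the \'etale rank of $\cG$ is at most 1, so $H$ is not \'etale. Hence $\widetilde{\mathcal Z}\subset\mathcal Y$.

\begin{lemma}\label{lemlef}
The restriction map $H^1(\cX_P,R)\to H^1(\widetilde{\mathcal Z},R)$ is injective, and $\pi_0(\mathcal Z)=\pi_0(K)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be a connected normal scheme, finite and surjective over a component of $\cX$. We show that the inverse image of $\mathcal Z$ in $\mathcal V$ is connected and non-empty.

Let $\mathcal V^*$ be the normalisation of $\cX^*$ in $\mathcal V$. A power of the Hasse invariant lifts to $\cX^*$. Let $\mathcal D$ be the divisor of this lift on $\mathcal V^*$. The special fibre of $\mathcal D$ is the inverse image of $\mathcal Z$, which has dimension 1, so every component of $\mathcal D$ is horizontal. The generic fibre of $\mathcal D$ is an ample divisor on an integral normal projective surface, so it is connected and non-empty. Thus $\mathcal D$ is connected. It is proper over the henselian ring $W$, so its special fibre is connected too.

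Taking for $\mathcal V$ a component of $\cX$ gives the second assertion. For the first, take for $\mathcal V$ a component of an $R$-torsor over $\cX_P$ that is trivial over $\widetilde{\mathcal Z}$. A split covering is connected only if it has degree 1, so the torsor is trivial.
\end{proof}

\subsection{A congruence relation}

\begin{prop}\label{propkey}
For every $c\in H^1(X_{K,\overline E},R)$ and every pencil $\Lambda\subset\Lambda'$ in $V_w$,
\[ \sum_{\Lambda\subsetneq M\subsetneq\Lambda'}c_M=(\Xi_wc)_\Lambda+\ell\,(\Xi_w^{-1}c)_{\Lambda'}. \]
The same relation holds for $c\in\tH(K^p)$.
\end{prop}

\begin{proof}
Let $\operatorname{tr}$ be the trace along $\cX_I\to\cX_P$. It commutes with base change and counts points with their multiplicities \cite[XVII, 6.2.3]{SGA4}. It is enough to show that
\[ r=\operatorname{tr}\,c(A_M)-(\Xi_wc)(A)-\ell\,(\Xi_w^{-1}c)(A_H)\in H^1(\cX_P,R) \]
is zero. By Lemma \ref{lemlef} we may restrict $r$ to $\mathcal Y$. Since $\mathcal Y$ is normal, we may restrict further to its ordinary locus, which is dense because $\mathcal Y$ is finite over $\cX_{\overline\FF_\ell}$. We may then pass to the perfection, which does not change \'etale cohomology.

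Over this base $H=\Ker F\times H^{et}$, with $H^{et}$ \'etale of order $\ell$. So $\cX_I$ is supported on two disjoint sections, $M=\Ker F$ and $M=H^{et}$. The first has multiplicity 1, since any deformation of it is the connected part of $H$. The second therefore has multiplicity $\ell$.

By \eqref{eqF}, the first section contributes $(\Xi_wc)(A)$. For the second, the kernel of Frobenius on $\cG/H^{et}$ is $H/H^{et}$. Applying \eqref{eqF} to $A_{H^{et}}$ and to the class $\Xi_w^{-1}c$ gives $c(A_{H^{et}})=(\Xi_w^{-1}c)(A_H)$. Hence $r=0$. The last assertion follows by passing to the limit.
\end{proof}

\subsection{Supersingular points}

Let $\Sigma_K\subset\mathcal Z$ be the finite set where $\cG$ is connected. By \cite[Theorem 6.30]{RZ96} (see also \cite{HT}),
\[ \Sigma_K=I(\QQ)\backslash I(\Af)/K^\ell K'_\ell . \]
Here $I$ is one of $I_{T\cup\{w\}}$ and $I_{T\cup\{\overline w\}}$, and $K'_\ell$ is maximal. We shall not need to know which of the two groups it is. The identification is $G(\Af^\ell)$-equivariant, and $\Sigma_K\to\pi_0(K)$ is induced, up to a translation, by $I\to G^{ab}$.

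\begin{prop}\label{propss}
On the classes $c\in H^1(X_{K,\overline E},R)$ fixed by $\Fr_w$, $s_w$ and $s_{\overline w}$, there is a linear map
\[ c\longmapsto\partial_w(c)\in C(\Sigma_K,R)/C(\pi_0(K),R). \]
It is compatible with changes of $K^\ell$ and of $k$, and with the action of $G(\Af^\ell)$. If $\partial_w(c)=0$, then $c_\Lambda=c_{\Lambda'}$ for every pencil, as classes of level the stabiliser of the pencil.
\end{prop}

\begin{proof}
Let $\mathcal Z_1$ and $\mathcal Z_2$ be the reduced closed subschemes of $\widetilde{\mathcal Z}$ where $H$, respectively $\cG[\ell]/H$, is connected. Over a geometric point of $\mathcal Z\smallsetminus\Sigma_K$, the group $H$ is either $\Ker F^2$ or $\Ker F\times\ZZ/\ell$. Over a point of $\Sigma_K$ it is $\Ker F^2$. So each $\mathcal Z_i$ maps homeomorphically onto $\mathcal Z$, their union is $\widetilde{\mathcal Z}$, and they meet exactly over $\Sigma_K$. By Lemma \ref{lemlef}, the Mayer--Vietoris sequence reads
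\[ 0\to C(\Sigma_K,R)/C(\pi_0(K),R)\to H^1(\widetilde{\mathcal Z},R)\to H^1(\mathcal Z_1,R)\oplus H^1(\mathcal Z_2,R). \]

By \eqref{eqF}, the class $c(A_H)$ equals $(\Xi_w^2c)(A)$ on $\mathcal Z_1$, and it equals $(\Xi_w^{-1}s_ws_{\overline w}^{-1}c)(A)$ on $\mathcal Z_2$. Under our hypothesis both are $c(A)$. So $c(A_H)-c(A)$ defines an element $\partial_w(c)$ of the first term. The construction is natural, and the last assertion follows from Lemma \ref{lemlef}.
\end{proof}

\section{Ihara's lemma and the Galois action}

We need the following theorem of Prasad and Rapinchuk \cite[Theorem B]{PR}; see also \cite{Rap}.

\begin{theor}\label{thmPR}
Let $E'/\QQ$ be a finite Galois extension containing $E$. Let $\mathcal S$ be a set of primes, none below $T$, that contains almost all the primes totally split in $E'$. Then every subgroup of finite index in an $\mathcal S$-arithmetic subgroup of $G^1(\QQ)$ is an $\mathcal S$-congruence subgroup.
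\end{theor}

It is proved there under the Margulis--Platonov conjecture for $G^1$. This says that each non-central normal subgroup of $G^1(\QQ)$ is the inverse image of an open normal subgroup of the product of the anisotropic groups $G^1(\QQ_\ell)$. The conjecture is classical for $T=\emptyset$, and it is proved in general in \cite{OAI}.

\begin{prop}\label{propihara}
Let $w$ be good and let $\Lambda\subset\Lambda'$ be a pencil in $V_w$. If $a,b\in\tH(K^p)$ satisfy $a_\Lambda=b_{\Lambda'}$, then $a=b=0$.
\end{prop}

\begin{proof}
Fix $R=\cO/p^k$. For $K_p$ small enough, $a$ and $b$ reduce to classes $\overline a,\overline b\in H^1(X_{K,\overline E},R)$, and $\overline a_\Lambda=\overline b_{\Lambda'}$ holds at the level of the pencil. Let $\mathcal S$ be the set of good primes $q=v\overline v$, not below $w$, such that $\Fr_v$, $\Fr_{\overline v}$, $s_v$ and $s_{\overline v}$ act trivially on this finite group. It satisfies the hypothesis of Theorem \ref{thmPR}.

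\emph{Step 1: $\partial_v(\overline a)=0$ for $q\in\mathcal S$.} Lift $\partial_v(\overline a)$ and $\partial_v(\overline b)$ to functions $f$ and $f'$ on the supersingular set. The set $\pi_0$ does not change when $K_\ell$ is replaced by the stabiliser of the pencil. So after adding to $f$ a function on $\pi_0(K)$, we have $f_\Lambda=f'_{\Lambda'}$. This function is fixed by the stabilisers of $\Lambda$ and $\Lambda'$, which generate a group containing $\SL(V_w)$. By \eqref{SA}, $f$ comes from $\pi_0(K)$.

\emph{Step 2: $\overline a$ is a congruence class.} A component of $X_K(\CC)$ has fundamental group $\Gamma=G^1(\QQ)\cap gKg^{-1}$, and $\overline a$ gives a homomorphism $\Gamma\to R$. For $\mathcal S'\subset\mathcal S$, let $\Gamma_{\mathcal S'}$ be the group obtained by dropping the conditions at $\mathcal S'$.

Suppose $\mathcal S'$ is finite. Then $\Gamma_{\mathcal S'}$ acts on the product of the buildings of the $\SL(V_v)$, which is simply connected. By strong approximation a chamber is a strict fundamental domain. So $\Gamma_{\mathcal S'}$ is the amalgam of the stabilisers of the vertices of a chamber along the stabilisers of its edges.

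Each vertex gives a translate of $\overline a$, and so a homomorphism from its stabiliser to $R$. Each edge is given by a pencil in one $V_v$. By Step 1 and Proposition \ref{propss}, the homomorphisms at its two ends agree on its stabiliser. So they define a homomorphism $\Gamma_{\mathcal S'}\to R$. These homomorphisms are compatible as $\mathcal S'$ grows, so $\overline a$ extends to $\Gamma_{\mathcal S}$. By Theorem \ref{thmPR}, the homomorphism $\overline a$ on $\Gamma$ factors through the closure $G^1(\Af)\cap gKg^{-1}$.

\emph{Step 3.} The profinite group $G^1(\Af^p)\cap K^p$ has finite abelianisation, because each of its factors has, and almost all of them are perfect. Let $e$ be its exponent, which does not depend on $k$. By Step 2, $e\overline a$ vanishes once $K_p$ is shrunk. This holds for all $k$, so $ea=0$. As $\tH(K^p)$ is torsion-free, $a=0$, and then $b=0$.
\end{proof}

By class field theory, $\Fr_w\mapsto s_w$ extends to a continuous action $s$ of $G_E^{ab}$ on $\tH(K^p)$ through the centre. Write $g^c$ for the conjugate of $g\in G_E$ by complex conjugation, and put $\Xi(g)=g\,s(g^c)^{-1}$. Thus $\Xi(\Fr_w)=\Xi_w$.

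\begin{theor}\label{thmgalois}
\begin{enumerate}
\item The action of $G_E$ on $H_T$ is abelian, and $\Xi(g)\,\Xi(g^c)=N(g)$ for all $g\in G_E$.
\item For $w$ good, a vector $c\in\tH(K^p)$ is of type $x$ at $w$ if and only if $\Xi_wc=xc$.
\end{enumerate}
\end{theor}

\begin{proof}
By Proposition \ref{propihara}, $\sum_Mc_M$ has at most one expression of the form $a_\Lambda+b_{\Lambda'}$. By Proposition \ref{propkey} it has one, with $a=\Xi_wc$. This gives (2).

The sum $\sum_Mc_M$ does not depend on the choice of $\Fr_w$ in its conjugacy class. So neither does $\Xi_w$, and $\Fr_w$ commutes with $G_E$ on $\tH(K^p)$.

Now apply Proposition \ref{propkey} at $\overline w$, to the dual pencil. It gives
\[ \sum_Mc_M=(\Xi_{\overline w}c)_{\Lambda'}+\ell\,(\Xi_{\overline w}^{-1}c)_\Lambda . \]
Hence $\Xi_w\Xi_{\overline w}=\ell$. The good primes have density one among the primes of $E$, so (1) follows from Chebotarev's theorem.
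\end{proof}

\section{Uniformisation at a ramified prime}

\subsection{The exact sequence}

Let $\lambda\in T$ lie above $\ell$. Put $I=I_{T\smallsetminus\{\lambda\}}$, so that $I(\QQ_\ell)\simeq\GL(V_\lambda)\times\QQ_\ell^\times$. Let $\Omega$ be Drinfeld's surface over $\CC_\ell$, the complement in $\PP^2$ of the set $\mathcal H$ of $\QQ_\ell$-rational lines. By \cite[Theorem 6.50]{RZ96} there is a $G(\Af^\ell)$-equivariant isomorphism of rigid spaces
\[ X_{K,\CC_\ell}\simeq I(\QQ)\backslash\big(\Omega\times G(\Af)/K\big). \]
The group $I(\QQ_\ell)$ acts on $G(\QQ_\ell)/K_\ell\simeq\ZZ^2$ through the valuations of the determinant and of the similitude factor.

A Frobenius element $\Fr_\lambda\in G_{E_\lambda}$ acts as $\delta\Phi$. Here $\Phi$ is its natural action through the factor $\Omega$, and $\delta$ is the translation by a fixed element of $G(\QQ_\ell)/K_\ell$. The centre has index 3 in this group, so $\delta^3$ is central.

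The set $\mathcal H$ is $\PP(V_\lambda)$ or $\PP(V_\lambda^\vee)$, according to a convention that does not depend on $T$ or $\lambda$. Let $T'$ be obtained from $T$ by replacing $\lambda$ with $\overline\lambda$. The surface for $T'$ is uniformised at $\overline\lambda$ by the same group $I$. Since $V_{\overline\lambda}=V_\lambda^\vee$, one of the two surfaces has $\mathcal H=\PP(V_\lambda)$.

By \cite[\S3]{SS}, $H^1(\Omega,R)$ is the module of $R$-valued measures of total mass zero on $\mathcal H$, twisted by $R(-1)$. The spectral sequence of the covering \cite[\S5]{SS} gives an exact sequence
\begin{equation}\label{eqHS}
0\to A^1_K\to H^1(X_{K,\overline E},R)\to D_K\to A^2_K .
\end{equation}
Here $A_K^i=H^i\big(I(\QQ),C(G(\Af)/K,R)\big)$, and $D_K$ is the module of $I(\QQ)$-equivariant maps $G(\Af)/K\to H^1(\Omega,R)$. The operator $\Phi$ acts by $1$ on $A_K^i$ and by $\ell$ on $D_K$.

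\subsection{Elimination of the first term}

\begin{prop}\label{proplocal}
We have $\Phi=\ell$ on $H_T$. Consequently, for $Z_0$ open in $Z(\ZZ_p)$, the operator $\ell^{-1}\Xi(\Fr_\lambda)$ has finite order on $\tH(K^p)^{Z_0}$.
\end{prop}

\begin{proof}
Let $\mathcal A\subset H_T$ be obtained from the $A^1_K$ by the limits that define $H_T$. By \eqref{eqHS}, $\Phi=1$ on $\mathcal A$ and $(\Phi-\ell)H_T\subset\mathcal A$. Hence $\mathcal A=\Ker(\Phi-1)$, and we must show that $\mathcal A=0$.

The Galois action is abelian, so $\mathcal A$ is stable under $G_E$. The groups $A^1_K$ depend only on $I$. So $\mathcal A$ is also a $G_E$-stable subspace of $H_{T'}$, with the same action of $G(\Af^\ell)$. We thus have two representations $\Xi$ and $\Xi'$ of $G_E$ on $\mathcal A$. Both satisfy the relation of Proposition \ref{propkey}. By Proposition \ref{propihara} they agree on good Frobenius elements, so they are equal.

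The centre acts on $\mathcal A^{K^pZ_0}$ through a finite group. On this space $\Fr_\lambda=\delta$, so $\Xi(\Fr_\lambda)$ has finite order. Using $T'$, we see in the same way that $\Xi(\Fr_\lambda^c)$ has finite order. By Theorem \ref{thmgalois} the product of these two commuting operators is $\ell$. Hence $\mathcal A^{K^pZ_0}=0$.

Each $A^1_K$ is a direct sum over the components of $X_K$, so the proof of Lemma \ref{lemcentre} applies to it and gives $\mathcal A=0$. The second assertion follows from $\Fr_\lambda=\ell\delta$.
\end{proof}

\subsection{From the definite group to the surface}

\begin{defin}
Let $\xi:G_E\to\cO^\times$ be a continuous character. A vector of $H_T$ or $S_T$ is \emph{of type $\xi$} if it is fixed by the centre and is of type $\xi(\Fr_w)$ at almost all good $w$.
\end{defin}

By Theorem \ref{thmgalois}, the vectors of type $\xi$ in $H_T$ are exactly the vectors fixed by the centre on which $G_E$ acts by $\xi$.

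\begin{prop}\label{propup}
Let $f\in S_{T_0}\smallsetminus S_{T_0}^0$ be of type $\xi$. Let $\ell=\lambda\overline\lambda$ be good for the level of $f$, and suppose that $f$ is of type $\ell$ at $\lambda$. Then one of $H_{T_0\cup\{\lambda\}}$ and $H_{T_0\cup\{\overline\lambda\}}$ contains a non-zero vector of type $\xi$.
\end{prop}

\begin{proof}
Scale $f$ so that it takes values in $\cO$, and choose the surface for which $\mathcal H=\PP(V_\lambda)$. Let $\mu_f$ be given by Lemma \ref{lemmeasure}. It is non-zero by \eqref{SA}.

For $h\in I(\Af)$, consider the measure of total mass zero
\[ \varphi\longmapsto\mu_f(h_\ell^{-1}\varphi)(h) \]
on $\mathcal H$. It is unchanged when $h$ is multiplied on the right by $I(\QQ_\ell)$, and it is equivariant under $I(\QQ)$ on the left. Modulo $p^k$ it defines an element of $D_K$, for any $K$ such that $K^\ell$ fixes $f$ modulo $p^k$. We obtain a non-zero element $d$ of the torsion-free module $\varprojlim_k\varinjlim_{K_p}D_K$.

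The last map in \eqref{eqHS} commutes with $\Phi$, so it is killed by $\ell-1$. Given $x\in D_K$, lift $(\ell-1)x$ to a class $y$ and put $\sigma(x)=(\Phi-1)y$. This does not depend on the lift, so $\sigma$ is natural and passes to the limit. The image of $\sigma(x)$ in $D_K$ is $(\ell-1)^2x$. Hence $\sigma(d)\neq0$.

The construction $f\mapsto\sigma(d)$ is linear and commutes with $G(\Af^\ell)$. Since $Z(\Af)=Z(\QQ)Z(\ZZ_\ell)Z(\Af^\ell)$, the vector $\sigma(d)$ is of type $\xi$.
\end{proof}

\section{A family of non-tempered forms}

In this section $T=\emptyset$ and $p=\mathfrak p\overline{\mathfrak p}$ splits in $E$. We write $\Pi$ for either of the spaces $H_\emptyset$ and $S_\emptyset$.

\subsection{Endoscopic transfer}

Let $\eta$ be a unitary Hecke character of $E$ with $\eta\eta^c=1$ and $\eta_\infty(z)=(z/|z|)^{\pm1}$. Let $\xi$ be the $p$-adic character defined by
\[ \xi(\Fr_w)=N(\Fr_w)^{1/2}\,\eta(\varpi_w)^{-1}, \]
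where $\varpi_w$ is a uniformiser. Then $\xi\xi^c=N$. We call such characters $\xi$ \emph{classical}.

Rogawski attaches to $\eta$ a packet of representations with trivial central character, both for $U(2,1)$ and for the definite group $U(3)$. See \cite{Rog90,Rog92}, \cite[\S3]{Mar} and \cite[\S4]{BC}. The local packet at a place depends only on the component of $\eta$ there, and it has the following properties.
\begin{itemize}
\item At a split prime it has one member. This is the irreducible representation of $\GL(V_w)$ obtained by normalised induction from the character $\eta_w\circ\nu$ of $\GL_2\times\GL_1$, where $\nu(m_2,m_1)=m_1^{-2}\det m_2$.
\item At a non-split prime it has two members, $\pi^n$ and a supercuspidal $\pi^s$.
\item At infinity it contains a representation with non-zero $(\mathfrak g,K)$-cohomology in degree 1 for $U(2,1)$, and the trivial representation for $U(3)$.
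\item A member with this infinite component occurs in the discrete spectrum if and only if the number of its components $\pi^s$ has a prescribed parity.
\end{itemize}

As in \cite{Hil}, we take $\pi^s$ at one fixed odd inert prime, adjust the parity at a second one, and take $\pi^n$ at the other non-split primes. We get a cuspidal representation $\pi(\xi)$, which we view as a representation of the similitude group that is trivial on the centre.

The finite part of $\pi(\xi)$ embeds in $\Pi$. For $S_\emptyset$ this is clear. For $H_\emptyset$, cuspidal cohomology injects into classical cohomology, and $G^1(\Af^p)$ acts trivially on the kernel of the map from classical to completed $H^1$.

\begin{lemma}\label{lemtype}
If $w$ is split and $\eta_w$ is unramified, the spherical vector of $\pi(\xi)_\ell$ is of type $x=\xi(\Fr_w)$ at $w$.
\end{lemma}

\begin{proof}
Induce from the stabiliser of a plane $V'\subset V_w$. Evaluation at the identity sends $c_\Lambda$ to $x^iy^j$. Here $y$ is a constant, and $i$ and $j$ are the lengths of $\Lambda\cap V'$ and of $\Lambda/(\Lambda\cap V')$ relative to $\Lambda_0$.

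Along a pencil, $i$ increases by 2 or by 1. In the first case the relation to be checked is $(\ell+1)x=x+\ell x^{-1}x^2$. In the second it is $x+\ell y=x+\ell x^{-1}xy$. Both hold. As the translates of the evaluation separate vectors, the lemma follows.
\end{proof}

\begin{lemma}\label{lemord}
Let $\mathsf M=\GL_2\times\GL_1\subset\GL(V_{\mathfrak p})$. There are $t\in\{(p,1),(1,p)\}$ and a parabolic $\mathsf M\mathsf N$, with $t$ contracting $\mathsf N_0=\mathsf N(\ZZ_p)$, such that the following holds. The representation $\pi(\xi)_p$ contains a non-zero vector $v$ fixed by $\mathsf N_0$ with
\[ mv=\eta_{\mathfrak p}(\nu(m))\,v\quad(m\in\mathsf M(\ZZ_p)),\qquad U_pv:=\sum_{n\in\mathsf N_0/t\mathsf N_0t^{-1}}ntv=uv, \]
where $u=p\,\eta_{\mathfrak p}(\nu(t))$ is a $p$-adic unit. The choice of $t$ and $\mathsf N$ depends only on $\eta_\infty$.
\end{lemma}

\begin{proof}
The number $\eta_{\mathfrak p}(p)$ has valuation $\pm1/2$, according to $\eta_\infty$, and $\nu(t)=p^{\pm2}$. So $u$ is a unit for one of the two values of $t$. Being irreducible, $\pi(\xi)_p$ is induced from the parabolic opposite to $\mathsf M\mathsf N$. Take for $v$ the function supported on the big cell whose restriction to $\mathsf N$ is the indicator function of $\mathsf N_0$. The factor $p$ in $u$ comes from the modulus character.
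\end{proof}

\subsection{Interpolation}

\begin{prop}\label{propfamily}
Let $\xi:G_E\to\cO^\times$ be any continuous character with $\xi\xi^c=N$. Then $\Pi$ contains a non-zero vector, fixed by the centre, that is spherical and of type $\xi(\Fr_w)$ at every split $w\nmid p$ where $\xi$ is unramified. If $\Pi=S_\emptyset$, this vector is not in $S_\emptyset^0$.
\end{prop}

\begin{proof}
Let $\Delta\simeq\ZZ_p$ be the Galois group of the anticyclotomic $\ZZ_p$-extension of $E$. The quotient of $\xi$ by a classical character is anticyclotomic, so it is the product of a character of $\Delta$ and a character of finite order. Thus $\xi=\xi_1\kappa_0$, with $\xi_1$ classical and $\kappa_0$ a character of $\Delta$. Let $\eta,t,\mathsf N,u$ be attached to $\xi_1$.

A character $\kappa$ of $\Delta$ is unramified outside $p$ and trivial at the non-split places. So there is a single $K^p$ under which every $\pi(\xi_1\kappa)$, with $\kappa$ of finite order, has non-zero invariants. We can take it hyperspecial at the split primes where $\xi$ is unramified.

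Let $r:\mathsf M\to\Delta$ be the inverse of the composite of $\nu$ with the Artin map at $\mathfrak p$. Let $\mathcal B$ be the Banach space of continuous functions $\phi:\Delta\to\Pi^{K^p}$ whose values are fixed by the centre and by $\mathsf N_0$, and which satisfy
\begin{gather*}
m\,\phi(\gamma)=\eta_{\mathfrak p}(\nu(m))\,\phi(\gamma\,r(m)),\qquad U_p\,\phi(\gamma)=u\,\phi(\gamma\,r(t)),\\
\sum_M\phi(\gamma)_M=\xi_1(\Fr_w)\,\phi(\gamma\Fr_w)_\Lambda+\ell\,\xi_1(\Fr_w)^{-1}\phi(\gamma\Fr_w^{-1})_{\Lambda'}
\end{gather*}
for all $m\in\mathsf M(\ZZ_p)$ and all pencils at good primes. The group $\Delta$ acts on $\mathcal B$ by translation.

An eigenvector with character $\kappa$ has the form $\gamma\mapsto\kappa(\gamma)c$, where $c$ is of type $\xi_1\kappa(\Fr_w)$ at every good $w$. By Lemmas \ref{lemtype} and \ref{lemord}, every $\kappa$ of finite order is an eigenvalue, after extending scalars.

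We claim that the dual of the unit ball $\mathcal B^\circ$ is finitely generated over $\cO[[\Delta]]$. Let $\varpi$ be a uniformiser of $\cO$. By Nakayama's lemma it suffices to show that $(\mathcal B^\circ/\varpi)^\Delta$ is finite. Its elements are constant functions, with a value $v$ in the reduction of the unit ball of $\Pi^{K^p}$. This reduction is a smooth admissible representation. The vector $v$ is fixed by $\mathsf N_0$ and by a principal congruence subgroup $\mathsf M_0\subset\mathsf M(\ZZ_p)$, of level $p^{n_0}$, that does not depend on $v$. Moreover $U_pv=uv$.

We now use Hida's contraction argument. For $n\ge n_0$ put $J_n=\overline{\mathsf N}(p^n\ZZ_p)\mathsf M_0\mathsf N_0$, where $\overline{\mathsf N}$ is opposite to $\mathsf N$. The vector $v$ is fixed by some $J_n$, and $U_p$ sends $J_{n+1}$-fixed vectors to $J_n$-fixed vectors. As $u$ is a unit, $v$ is fixed by $J_{n_0}$. The claim follows from admissibility.

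The eigenvalues of $\Delta$ on $\mathcal B$ are the points of characteristic zero in the support of this finitely generated module. There are infinitely many of them, so the module is not torsion, and every character is an eigenvalue. The eigenvalue $\kappa_0$ gives the required vector $c$.

Finally, suppose that $c\in S^0_\emptyset$. At a good $w$, the elements of $\GL(V_w)$ whose determinant has valuation $-1$ all act on the span of the $c_\Lambda$ by one operator $\tau$, and $\tau^3=1$. With $x=\xi(\Fr_w)$, the relation defining the type becomes $(x-\tau)(x-\ell\tau)c=0$. Hence $x^3\in\{1,\ell^3\}$. By Chebotarev's theorem, $G_E$ is the union of the kernels of $\xi^3$ and of $\xi^3N^{-3}$, so it equals one of them. Both cases contradict $\xi\xi^c=N$.
\end{proof}

\section{Conclusion}

Let $l:G_E\to\overline\QQ_p$ be the continuous homomorphism such that $l(\Fr_w)=h^{-1}\log_p\alpha$ whenever $w\nmid p$ and $w^h=(\alpha)$. It is the logarithm of a character of infinity type $(1,0)$. By class field theory, $l$ and $l^c$ form a basis of the continuous homomorphisms $G_E\to\overline\QQ_p$, and $l+l^c=\log_pN$. Up to scaling, the columns of $\mathcal L_T$ are the vectors $(l(\Fr_\lambda),l^c(\Fr_\lambda))$.

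The numbers $\alpha_\lambda$ and $\overline\alpha_\lambda$, for $\lambda\in T$, are multiplicatively independent $p$-adic units. So the entries of $\mathcal L_T$ are linearly independent over $\QQ$. The $p$-adic six exponentials theorem \cite{La,Se} says that a $2\times3$ matrix of $p$-adic logarithms of algebraic numbers has rank 2 if its rows, and also its columns, are linearly independent over $\QQ$. Hence
\begin{equation}\label{eqsix}
\mathcal L_T\text{ has rank }2\text{ as soon as }|T|\ge3 .
\end{equation}

\begin{lemma}\label{lemxi}
Let $T\ne\emptyset$. The matrix $\mathcal L_T$ has rank $1$ if and only if there is a character $\xi$ with $\xi\xi^c=N$ that is unramified at each $\lambda\in T$ and satisfies $\xi(\Fr_\lambda)=N(\Fr_\lambda)$.
\end{lemma}

\begin{proof}
If $\xi\xi^c=N$, then $\log_p\xi=al+(1-a)l^c$ for some $a\in\overline\QQ_p$. Every $a$ arises, by twisting a classical character by an anticyclotomic one. The ratio $\xi(\Fr_\lambda)/N(\Fr_\lambda)$ is a root of unity if and only if
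\begin{equation}\label{eqa}
a=\frac{\log_p\alpha_\lambda}{\log_p\alpha_\lambda-\log_p\overline\alpha_\lambda}.
\end{equation}
The right side is independent of $\lambda$ exactly when the rank is 1.

In that case take $\xi$ with this value of $a$. Then $\xi N^{-1}$ has finite order on each $G_{E_\lambda}$. By Grunwald's theorem there is a character $\kappa$ of finite order that equals $\xi^{-1}N$ on each $G_{E_\lambda}$ and is trivial on each $G_{E_{\overline\lambda}}$. The character $\xi\kappa/\kappa^c$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion and (1) follow from Theorem \ref{thmgalois}, Proposition \ref{proplocal} and Lemma \ref{lemhecke}.

We prove (2). By Lemma \ref{lemxi} and \eqref{eqsix}, we have $|T|\le2$. Write $\lambda_i$ for the elements of $T$ and $\ell_i$ for their norms. Then $\xi(\Fr_{\lambda_i})=\ell_i$ and $\xi(\Fr_{\overline\lambda_i})=1$.

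It is enough to find a non-zero vector of type $\xi$ in $H_{T^\sharp}$, for some set $T^\sharp$ that contains one prime above each $\ell_i$ and no other prime. Indeed, (1) then shows that no $\overline\lambda_i$ lies in $T^\sharp$, so $T^\sharp=T$.

If $T=\emptyset$, this is Proposition \ref{propfamily}. If $|T|=1$, apply Proposition \ref{propfamily} to $S_\emptyset$, and then Proposition \ref{propup} at $\lambda_1$.

Let $|T|=2$. Proposition \ref{propfamily} gives a non-zero integral vector $c\in H_\emptyset$ of type $\xi$, for whose level $\ell_1$ and $\ell_2$ are good. It is fixed by $\Fr_{\overline\lambda_1}$ and by the centre. Passing to the limit in Proposition \ref{propss}, we get a $G(\Af^{\ell_1})$-equivariant map $\partial$ from the space of such vectors to $S_{T_0}/S^0_{T_0}$. Here $T_0$ is $\{\lambda_1\}$ or $\{\overline\lambda_1\}$. By Proposition \ref{propihara}, $\partial$ is injective.

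Choose a third good prime $w$. Some $g\in\SL(V_w)$ moves $c$. Otherwise $c_{\Lambda'}$ would be fixed by $\SL(V_w)$, hence by the stabiliser of $\Lambda$, and a multiple of it would have the form $a_\Lambda$, against Proposition \ref{propihara}.

Lift $\partial(c)$ to $\widetilde f\in S_{T_0}$, and put $f=(g-1)\widetilde f$. As $g$ acts trivially on $S_{T_0}^0$, the function $f$ does not depend on the lift. It therefore inherits the invariance and the relations of $c$ at all primes other than $\ell_1$ and the one below $w$. So $f$ is of type $\xi$, and it is spherical and of type $\ell_2$ at $\lambda_2$. Its image modulo $S^0_{T_0}$ is $\partial(gc-c)\neq0$. We conclude by Proposition \ref{propup} at $\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corB}]
Part (2) of the theorem follows from Lemma \ref{lemxi} and Theorem \ref{thmC}.

For part (1), by Lemma \ref{lemcentre} it suffices to show that $H'=\tH(K^p)^{Z_0}$ is zero. The representation $\Xi$ on $H'$ factors through the Galois group of the maximal abelian extension of $E$ unramified outside a finite set of rational primes. The pro-$p$ part $P$ of this group is a finitely generated $\ZZ_p$-module of rank 2.

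By Theorem \ref{thmgalois} and Proposition \ref{proplocal}, $\Xi(\Fr_\lambda^c)$ has finite order for each $\lambda\in T$. The same then holds for the component of $\Fr_\lambda^c$ in $P$. If $\mathcal L_T$ has rank 2, these components topologically generate an open subgroup of $P$, so $\Xi(P)$ is finite. But $\Xi(g)\Xi(g^c)=N(g)$ on $H'$, and $N(P)$ is infinite. Hence $H'=0$.

The corollary follows from the theorem and \eqref{eqsix}.
\end{proof}

\begin{rema}\label{remtrans}
Let $T\neq\emptyset$. By \eqref{eqa}, the characters that occur differ from each other by characters of finite order. The ratio $\log_p\alpha_\lambda/\log_p\overline\alpha_\lambda$ is irrational, so it is transcendental by Mahler's theorem \cite{Mah}. Hence their weight $a$ is transcendental.
\end{rema}

\begin{rema}
Let $\mathcal C$ be the congruence kernel of $G^1$. On each component of the tower, an element of $\tH(K^p)$ gives a continuous homomorphism $\mathcal C\to\cO$. If all these homomorphisms vanish, the element is zero, by Step 3 of the proof of Proposition \ref{propihara}. So when $|T|=1$, the group $\mathcal C$ has a quotient $\ZZ_p$ for every split $p$ not below $T$. This applies, for example, to the group of Mumford's fake projective plane. The congruence subgroup problem for such lattices is described as open in \cite{DMPV}.
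\end{rema}

\end{document}
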